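\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\oo}{\mathfrak o}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ide}{id}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Conventions}

\begin{document}

\title{Algebraic cycles, twisted cubics and EPW cubes}
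\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a general member of the $19$--dimensional family of double EPW cubes that are birational to the Hilbert cube of a degree $10$ $K3$ surface $S$. A theorem of Laterveer describes the action of the covering involution on two pieces of the Chow ring of $X$. We give a short proof of this theorem, starting from the fact that a triple of points of $S$ and its image under the involution are cut out together by a twisted cubic. The same argument determines the action on all $0$--cycles, and removes a projector from the statement in codimension $2$. As a consequence, the conjecture that motivated Laterveer's theorem holds in full for this family.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a hyperk\"ahler variety, and let $A^\ast(X)$ be its Chow ring with rational coefficients. Beauville \cite{Beau} has conjectured that this ring has a bigrading $A^\ast_{(\ast)}(X)$ which splits the Bloch--Beilinson filtration. The pieces $A^j_{(j)}(X)$ and $A^{\dim X}_{(j)}(X)$ should be governed by the holomorphic $j$--forms. An anti--symplectic involution multiplies holomorphic $2k$--forms by $(-1)^k$, so one expects the following.

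\begin{conjecture}[{\cite[Conjecture 1.1]{Lat}}]\label{conj}
An anti--symplectic involution of a hyperk\"ahler variety $X$ of dimension $2m$ acts as multiplication by $(-1)^k$ on $A^{2k}_{(2k)}(X)$ and on $A^{2m}_{(2k)}(X)$.
\end{conjecture}

This note concerns the double EPW cubes $X_A$ of Iliev--Kapustka--Kapustka--Ranestad \cite{IKKR}. These are hyperk\"ahler sixfolds, constructed as double covers, and the covering involution is anti--symplectic. When $A$ is general in a certain divisor $\Delta^1$ of the parameter space, $X_A$ is birational to $S^{[3]}$ for a $K3$ surface $S$ of degree $10$, and it inherits a bigrading from $S^{[3]}$ (subsection \ref{ssmck}). We prove:

\begin{introthm}[=theorem \ref{main}]
Let $X=X_A$ be the double EPW cube attached to a general $A\in\Delta^1$, and let $\iota$ be its covering involution. Then
\[ \begin{split}
 \iota^\ast=(-1)^k\ide\colon\ \ \ &A^6_{(2k)}(X)\ \to\ A^6(X)\ \ \ \ (0\le k\le 3)\ ,\\
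 \iota^\ast=-\ide\colon\ \ \ &A^2_{(2)}(X)\ \to\ A^2(X)\ .
\end{split}\]
\end{introthm}

This contains the main result of Laterveer's paper \cite[Theorem 4.1]{Lat}, which consists of the first line for $k=1$, and of the second line composed with the projector $\Pi_2^X$ onto $A^2_{(2)}(X)$. The proof in \cite{Lat} takes place over the family of all degree $10$ $K3$ surfaces. It uses relative Chow--K\"unneth projectors, a quotient stack, a hard Lefschetz theorem for Chow groups, and two applications of Voisin's method of spread.

The action on $0$--cycles has since been studied for double EPW sextics \cite{Lat2}, \cite{LV} and for double EPW quartics \cite{Maz}. For moduli spaces of objects on a $K3$ surface there is a general method, due to Li--Yu--Zhang \cite{LYZ}. One lifts a birational automorphism to the derived category of the surface, factors its action on the Mukai lattice into reflective involutions, and returns to the moduli space using a theorem of Marian--Zhao \cite{MZ}. The results on autoequivalences in \cite{LYZ} and in Chen--Li \cite{CL} cover very general $K3$ surfaces of degree $10$, and so provide a second approach to the statement on $0$--cycles. That approach relies on Torelli theorems and Bridgeland stability.

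The proof given here works with one surface $S$ and rests on one relation. Let $\xi\subset S$ be a general triple of points, let $\xi^\prime$ be its image under the involution, and let $\oo$ be the Beauville--Voisin class. Then
\begin{equation}\label{intro} [\xi]+[\xi^\prime]=6\,\oo\ \ \ \hbox{in}\ A^2(S)\ ,\end{equation}
because the six points are the intersection of $S$ with a Schubert variety (proposition \ref{key}). In other words, the involution changes the sign of $u=[\xi]-3\oo$. The component in $A^6_{(2k)}(X)$ of the point $\xi$ is homogeneous of degree $k$ in $u$, and this gives the first line of the theorem. The second line follows by transposing (\ref{intro}), using the Bloch--Srinivas argument.

The ingredients are not new. The description of the involution is in \cite[Lemma 4.2]{IKKR}, where it is a step in the proof that $X_A$ is birational to $S^{[3]}$; see also \cite[Example 4.12]{Deb}. The expression of a point in terms of $u$ is an explicit form, for Hilbert schemes, of the theorem of \cite{MZ}, and it is close to the descriptions of $0$--cycles on $S^{[m]}$ given by Voisin \cite[Section 2]{Vo2} and Vial \cite{V2}. Passing from a sign on $S$ to signs on $X$ is also the strategy of \cite{LYZ}. The contribution of this note is the observation that (\ref{intro}) can be read off from the geometry, and that it implies both lines of the theorem. With little extra work we also obtain:

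\begin{introcor}[=corollary \ref{cor}]
Conjecture \ref{conj} holds for the covering involution of $X_A$, for general $A\in\Delta^1$.
\end{introcor}

\begin{convention}
We work over $\C$, and Chow groups have rational coefficients. We write $A^i_{hom}$ for the homologically trivial part of $A^i$. A correspondence $\Gamma\in A^\ast(M\times N)$ gives maps $\Gamma_\ast\colon A^\ast(M)\to A^\ast(N)$ and $\Gamma^\ast\colon A^\ast(N)\to A^\ast(M)$. The projections of $S^m$ to its factors are written $p_1,\ldots,p_m$. ``General'' means ``in a dense Zariski open subset''; in particular, nothing is assumed about Picard numbers.
\end{convention}

\section{Preliminaries}

\subsection{$K3$ surfaces}

\begin{theorem}[Beauville--Voisin \cite{BV}]\label{bv}
A projective $K3$ surface $S$ contains a point whose class $\oo\in A^2(S)$ has the following properties.

\noindent
(i) The product of any two divisors is a multiple of $\oo$, and $c_2(S)=24\,\oo$.

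\noindent
(ii) For every point $s\in S$, one has $([s]-\oo)\times([s]-\oo)=0$ in $A^4(S\times S)$.
\end{theorem}

\begin{proof} Part (i) is \cite[Theorem 1]{BV}. Part (ii) is the decomposition of the small diagonal \cite[Proposition 3.2]{BV}, viewed as a correspondence from $S$ to $S\times S$ and applied to $s$.
\end{proof}

The next lemma is a standard application of the argument of Bloch--Srinivas \cite{BS}.

\begin{lemma}\label{transpose}
Let $S$ be a projective $K3$ surface, $M$ a smooth projective variety, and $T\in A^2(S\times M)$. If $T^\ast[x]=0$ for general $x\in M$, then $T_\ast A^2_{hom}(S)=0$.
\end{lemma}

\begin{proof} A cycle whose restriction to the general fibre of $S\times M\to M$ is rationally trivial is supported on $S\times Y$, for some divisor $Y\subset M$ (\cite{BS}, \cite[Theorem 3.1]{Vo1}). So $T$ is a sum of push--forwards of divisor classes on products $S\times\wt{Y}$, where $\wt{Y}$ is a resolution of a component of $Y$. As $H^1(S,\OO_S)=0$, a divisor class on $S\times\wt{Y}$ is a sum of pullbacks from the two factors. Hence $T$ is a sum of exterior products $\alpha\times\beta$, and these annihilate $0$--cycles of degree $0$.
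\end{proof}

\subsection{EPW cubes}

\begin{definition}[\cite{IKKR}]
Let $W$ be a vector space of dimension $6$, and let $A\subset\wedge^3W$ be Lagrangian for the wedge product. The associated {\em EPW cube\/} is
\[ D_2^A:=\bigl\{U\in G(3,W)\ \vert\ \dim\bigl(A\cap(\wedge^2U\wedge W)\bigr)\ge 2\bigr\}\ .\]
For $A$ in a dense open subset $LG^1$ of the Lagrangian Grassmannian, there is a natural double cover $p\colon X_A\to D_2^A$ with $X_A$ a hyperk\"ahler sixfold \cite[Theorem 1.1]{IKKR}, the {\em double EPW cube\/}. The divisor $\Delta^1\subset LG^1$ consists of those $A$ for which $\dim\bigl(A\cap(w\wedge\wedge^2W)\bigr)\ge 3$ for some non--zero $w\in W$.
\end{definition}

Let $G=G(2,5)\subset\PP^9$ be the Grassmannian of lines in $\PP^4$.

\begin{theorem}[Iliev--Kapustka--Kapustka--Ranestad \cite{IKKR}]\label{ikkr}
Let $A\in\Delta^1$ be general. There exist a smooth threefold $F=G\cap\PP^6$, a smooth $K3$ surface $S=F\cap Q$ with $Q$ a quadric, and an identification of $W^\vee$ with the space of quadrics of $\PP^6$ containing $S$, such that the following holds.

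\noindent
(i) Sending a general $\xi\in S^{[3]}$ to the annihilator of the space of quadrics containing $S$ and the plane $\langle\xi\rangle$ defines a dominant rational map $\psi\colon S^{[3]}\dashrightarrow D_2^A$ of degree $2$.

\noindent
(ii) There is a birational map $\phi\colon S^{[3]}\dashrightarrow X_A$ with $p\circ\phi=\psi$.
\end{theorem}

\begin{proof} The surface is constructed in \cite[Section 4.1]{OG}. Part (i) is \cite[Proposition 4.1]{IKKR}, and part (ii) is proven in \cite[Section 5]{IKKR}.
\end{proof}

\begin{notation}
From now on $A$, $F$, $S$ and $\phi$ are as in theorem \ref{ikkr}; this is the only generality condition we impose. We write $X=X_A$, and $\iota$ for the covering involution. A general point $x\in X$ corresponds to a triple of distinct points $\xi_x:=\phi^{-1}(x)\subset S$.
\end{notation}

\subsection{The bigrading}\label{ssmck}

We recall the definition of the bigrading used in \cite{Lat}. On a variety $M$ with Chow--K\"unneth projectors $\Pi^M_n$, one sets $A^i_{(j)}(M):=(\Pi^M_{2i-j})_\ast A^i(M)$. On $S$ the projectors are
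\[ \pi_0=\oo\times S\ ,\ \ \ \pi_4=S\times\oo\ ,\ \ \ \pi_2=\Delta_S-\pi_0-\pi_4\ ,\]
so that $A^2_{(0)}(S)=\QQ\,\oo$ and $A^2_{(2)}(S)=A^2_{hom}(S)$. On $S^m$ they are $\Pi_n^{S^m}=\sum\pi_{n_1}\times\cdots\times\pi_{n_m}$, the sum being over $n_1+\cdots+n_m=n$. Vial's projectors on $S^{[3]}$ are defined by transporting these through the de Cataldo--Migliorini isomorphism (\cite{CM}, \cite[Section 1]{V1}). Thus, by definition,
\begin{equation}\label{dcm}
 A^i_{(j)}(S^3)^{\Sy_3}\oplus A^{i-1}_{(j)}(S^2)\oplus A^{i-2}_{(j)}(S)\ \xrightarrow{\ \cong\ }\ A^i_{(j)}(S^{[3]})\ .
\end{equation}
On the first summand the map is $\Phi_\ast$, where $\Phi\subset S^3\times S^{[3]}$ is the closure of the graph of the natural rational map $S^3\dashrightarrow S^{[3]}$.

Finally, the bigrading is carried over to $X$ by Rie\ss's correspondence $R\in A^6(S^{[3]}\times X)$. The map $R_\ast$ is an isomorphism of graded rings with inverse $R^\ast$ \cite[Theorem 3.2]{Rie}. The cycle $R$ is a limit of graphs of isomorphisms, and over a dense open subset of $S^{[3]}$ it is the graph of $\phi$ (cf. \cite[Theorem 2.5]{Huy}). In particular, $R_\ast$ sends the class of a general point to the class of its image under $\phi$.

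The following two lemmas only unwind these definitions.

\begin{lemma}\label{power}
One has $A^i_{(j)}(S^m)=0$ for $j>i$. The group $A^{2k}_{(2k)}(S^m)$ is spanned by the products $p_{r_1}^\ast(a_1)\cdots p_{r_k}^\ast(a_k)$, where $r_1<\cdots<r_k$ and $a_1,\ldots,a_k\in A^2_{hom}(S)$.
\end{lemma}

\begin{proof} Let $n_1+\cdots+n_m=2i-j$. A cycle in the image of $\pi_{n_1}\times\cdots\times\pi_{n_m}$ is pulled back from the product of the factors with $n_r\not=0$. This product has dimension at most $2i-j$, so it carries no cycle of codimension $i$ if $j>i$. If $i=j=2k$, it carries such cycles only when $k$ of the $n_r$ are $2$ and the others are $0$. They are then $0$--cycles on $S^k$, and $\pi_2\times\cdots\times\pi_2$ sends a point $(s_1,\ldots,s_k)$ to $([s_1]-\oo)\times\cdots\times([s_k]-\oo)$.
\end{proof}

Let $Z_0\subset S\times S^{[3]}$ be the universal subscheme. We define
\[ \begin{split} Z&:=R\circ Z_0\ \ \in A^2(S\times X)\ ,\\
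 a_1\ast a_2\ast a_3&:=R_\ast\Phi_\ast(a_1\times a_2\times a_3)\ \ \in A^6(X)\ \ \ \ \hbox{for}\ a_1,a_2,a_3\in A^2(S)\ .\end{split}\]
The product $\ast$ is trilinear, and it is symmetric because $\Phi$ is $\Sy_3$--invariant.

\begin{lemma}\label{dict}
(i) If $x\in X$ is general and $\xi_x=\{s_1,s_2,s_3\}$, then
\[ [x]=[s_1]\ast[s_2]\ast[s_3]\ \ \ \hbox{and}\ \ \ Z^\ast[x]=[s_1]+[s_2]+[s_3]\ .\]

\noindent
(ii) If $k$ of the cycles $a_r$ have degree $0$ and the others equal $\oo$, then $a_1\ast a_2\ast a_3\in A^6_{(2k)}(X)$.

\noindent
(iii) One has $A^2_{(2)}(X)=Z_\ast A^2_{hom}(S)$.
\end{lemma}

\begin{proof} Part (i) holds because $\Phi$ and $R$ are generically graphs, and $R^\ast$ is inverse to $R_\ast$. In (ii), the cycle $a_1\times a_2\times a_3$ and its symmetrization lie in $A^6_{(2k)}(S^3)$, so (\ref{dcm}) applies. For (iii), lemma \ref{power} and (\ref{dcm}) show that $A^2_{(2)}(S^{[3]})$ is spanned by the cycles $\Phi_\ast p_r^\ast(a)$ with $a\in A^2_{hom}(S)$. These equal $2(Z_0)_\ast(a)$, since $p_r\times\ide$ maps $\Phi$ onto $Z_0$ with degree $2$.
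\end{proof}

\section{Twisted cubics}

In this section we prove relation (\ref{intro}). For a line $\ell\subset\PP^4$, let $\Sigma_\ell\subset G$ be the Schubert variety of lines meeting $\ell$. It is a cone with vertex $\ell$ over the Segre threefold $\PP^1\times\PP^2$: the two factors record the point where a line meets $\ell$, and the plane it spans with $\ell$. The following lemma is taken from \cite[Lemma 4.2]{IKKR} and its proof; we include the argument for completeness.

\begin{lemma}[\cite{IKKR}]\label{cubic}
For general $x\in X$, there is a line $\ell$ such that $\Sigma_\ell$ meets $S$ transversally in the six points $\xi_x\cup\xi_{\iota(x)}$.
\end{lemma}

\begin{proof} Let $\ell$ be a general line. By Kleiman's transversality theorem, $\Sigma_\ell$ meets $F$ and $S$ transversally, away from its vertex. So $C:=\Sigma_\ell\cap F=\Sigma_\ell\cap\PP^6$ is identified, by projection from the vertex, with a smooth linear section of $\PP^1\times\PP^2$ of dimension $1$. Such a curve is a twisted cubic, which maps isomorphically onto $\PP^1$ and onto a conic in $\PP^2$. Hence $\Sigma_\ell\cap S=C\cap Q$ consists of six distinct points. Split them into two triples $\xi$ and $\xi^\prime$.

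The triple $\xi$ determines $\ell$. Indeed, its points have distinct images in $\PP^1$ and non--collinear images in $\PP^2$. In a suitable basis of $\C^5$ they are therefore the lines $\langle e_1,e_3\rangle$, $\langle e_2,e_4\rangle$ and $\langle e_1+e_2,e_5\rangle$, and $\ell=\langle e_1,e_2\rangle$ is the intersection of the three hyperplanes they span in pairs. Since $\dim G=6=\dim S^{[3]}$, it follows that a general $\xi\in S^{[3]}$ arises in this way, and by symmetry $\xi^\prime$ is then general as well.

Consider a quadric containing $S$ and the plane $\langle\xi\rangle$. Either it contains $\langle C\rangle\cong\PP^3$, or it cuts $\langle C\rangle$ in $\langle\xi\rangle$ and a second plane. No four points of $C$ are coplanar, so this second plane contains $\xi^\prime$. In both cases the quadric contains $\langle\xi^\prime\rangle$. Thus $\psi(\xi)=\psi(\xi^\prime)$, and as $\xi\not=\xi^\prime$, theorem \ref{ikkr} gives $\phi(\xi^\prime)=\iota(\phi(\xi))$.
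\end{proof}

\begin{proposition}\label{key}
For general $x\in X$,
\[ Z^\ast[x]+Z^\ast[\iota(x)]=6\,\oo\ \ \ \hbox{in}\ A^2(S)\ .\]
\end{proposition}

\begin{proof} Let $\UU$ and $\Qq$ be the tautological sub-- and quotient bundles on $G$, and let $h$ be the hyperplane class. The class of $\Sigma_\ell$ is $c_2(\Qq)$. By lemmas \ref{dict}(i) and \ref{cubic}, the left--hand side is therefore $c_2(\Qq)\vert_S$. From $T_G=\UU^\vee\otimes\Qq$ and $\ch_2(\UU^\vee)=-\ch_2(\Qq)$ we get
\[ \ch_2(T_G)=h^2-\ch_2(\Qq)=\tfrac12h^2+c_2(\Qq)\ .\]
The normal bundle $\OO_S(1)^{\oplus3}\oplus\OO_S(2)$ of $S$ in $G$ has $\ch_2=\frac72h^2\vert_S$, and $\ch_2(T_S)=-c_2(S)$. Using theorem \ref{bv}(i), we conclude that
\[ c_2(\Qq)\vert_S=3h^2\vert_S-c_2(S)=30\,\oo-24\,\oo=6\,\oo\ .\qedhere\]
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $X=X_A$ be the double EPW cube attached to a general $A\in\Delta^1$, and let $\iota$ be its covering involution. Then
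\[ \begin{split}
 \iota^\ast=(-1)^k\ide\colon\ \ \ &A^6_{(2k)}(X)\ \to\ A^6(X)\ \ \ \ (0\le k\le 3)\ ,\\
 \iota^\ast=-\ide\colon\ \ \ &A^2_{(2)}(X)\ \to\ A^2(X)\ .
\end{split}\]
In particular, $\iota^\ast=-\ide$ on $A^6_{(2)}(X)$, and $(\Pi_2^X)_\ast\iota^\ast=-\ide$ on $A^2_{(2)}(X)$.
\end{theorem}

\begin{proof} We begin with $0$--cycles. Let $x\in X$ be general, with $\xi_x=\{s_1,s_2,s_3\}$, and set
\[ a_r:=[s_r]-\oo\ ,\ \ \ \ u:=a_1+a_2+a_3=Z^\ast[x]-3\,\oo\ .\]
By lemma \ref{dict}(i), $[x]=(\oo+a_1)\ast(\oo+a_2)\ast(\oo+a_3)$. By theorem \ref{bv}(ii), a $\ast$--product in which some $a_r$ occurs twice is zero, so that
\[ u\ast u\ast\oo=2\sum_{r<t}a_r\ast a_t\ast\oo\ ,\ \ \ \ u\ast u\ast u=6\,a_1\ast a_2\ast a_3\ .\]
Expanding the expression for $[x]$, we find
\begin{equation}\label{exp}
 [x]=\oo\ast\oo\ast\oo\ +\ u\ast\oo\ast\oo\ +\ \tfrac12\,u\ast u\ast\oo\ +\ \tfrac16\,u\ast u\ast u\ .
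\end{equation}
By lemma \ref{dict}(ii), the four terms are the components of $[x]$ in $A^6_{(2k)}(X)$ for $k=0,1,2,3$. Proposition \ref{key} says that replacing $x$ by $\iota(x)$ replaces $u$ by $-u$. Applying (\ref{exp}) to $\iota(x)$ therefore gives
\[ \iota^\ast[x]=[\iota(x)]=\sum_{k=0}^3(-1)^k\,(\Pi^X_{12-2k})_\ast[x]\ .\]
The points of any dense open subset of $X$ span $A^6(X)$. Hence $\iota^\ast=\sum_k(-1)^k(\Pi^X_{12-2k})_\ast$ on all of $A^6(X)$, which is the first statement.

For codimension $2$, consider
\[ T:=Z+(\ide_S\times\iota)^\ast Z-6\,(\oo\times X)\ \ \in A^2(S\times X)\ .\]
Proposition \ref{key} says that $T^\ast[x]=0$ for general $x\in X$. The correspondence $\oo\times X$ acts as zero on $A^2(S)$, so lemma \ref{transpose} gives
\[ Z_\ast(a)+\iota^\ast Z_\ast(a)=T_\ast(a)=0\ \ \ \hbox{for all}\ a\in A^2_{hom}(S)\ .\]
By lemma \ref{dict}(iii), this is the second statement. The last assertion follows, since $\Pi_2^X$ acts as the identity on $A^2_{(2)}(X)$.
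\end{proof}

\section{Some corollaries}

\begin{corollary}\label{cor}
Conjecture \ref{conj} holds for the covering involution of $X=X_A$, for general $A\in\Delta^1$.
\end{corollary}

\begin{proof} After theorem \ref{main}, it remains to show that $\iota^\ast=\ide$ on $A^4_{(4)}(X)$. As $\iota^\ast$ is a ring homomorphism, it suffices to check that this group is spanned by products of two elements of $A^2_{(2)}(X)$.

By lemma \ref{power} and (\ref{dcm}), $A^4_{(4)}(X)$ is the image of $A^4_{(4)}(S^3)^{\Sy_3}$ under $R_\ast\Phi_\ast$, and the latter group is spanned by the cycles
\[ \sum_{r\not=t}p_r^\ast(a)\cdot p_t^\ast(b)=\Bigl(\sum_rp_r^\ast(a)\Bigr)\cdot\Bigl(\sum_tp_t^\ast(b)\Bigr)\ ,\ \ \ a,b\in A^2_{hom}(S)\ .\]
(The equality holds because $a\cdot b=0$ on $S$.) Both factors on the right lie in $A^2_{(2)}(S^3)^{\Sy_3}$. Now $A^\ast(S^3)^{\Sy_3}$ is the operational Chow ring of the symmetric product $S^{(3)}$ \cite[Example 17.4.10]{F}. Since $\Phi$ has degree $6$ over $S^{[3]}$, the projection formula identifies $\frac16\Phi_\ast$ on this ring with pullback along the Hilbert--Chow morphism. So $\frac16R_\ast\Phi_\ast$ is multiplicative on invariant cycles, and the result follows.
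\end{proof}

\begin{corollary}
Let $D=D_2^A$ for general $A\in\Delta^1$. The double cover $p\colon X\to D$ induces an isomorphism
\[ p_\ast\colon\ \ A^6_{(0)}(X)\oplus A^6_{(4)}(X)\ \xrightarrow{\ \cong\ }\ A_0(D)\ .\]
\end{corollary}

\begin{proof} The map $p_\ast$ identifies the $\iota$--invariant part of $A^6(X)$ with $A_0(D)$ \cite[Example 1.7.6]{F}, and theorem \ref{main} computes this invariant part.
\end{proof}

\begin{remark}
The hard Lefschetz theorem of \cite[Section 3]{Lat} is not needed above, and we do not reprove it; it is used again in \cite[Section 5]{Lat} to study intersection products on $D$. Like the proof in \cite{Lat}, our argument depends on the surface $S$, and it says nothing about $X_A$ for $A\notin\Delta^1$.
\end{remark}

\end{document}
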